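\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{A simpler proof of the nonclassical polynomial barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhowmick and Lovett showed that two lower bounds for polynomials, on correlation with modular sums and on weak representation of the OR function, remain true for nonclassical polynomials, and that in this larger class neither can pass logarithmic degree. We prove both results at full strength, directly from the definitions. For the OR function, which has the longest proof, we replace the greedy construction of a cube of zeros by one substitution: the input is taken to be a matrix of rank one. For modular sums, a short induction replaces the Gowers norms and gives the maximal correlation exactly.
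\end{abstract}

\section{Introduction}

Lower bounds for low degree polynomials are a basic tool in circuit complexity, and several methods for proving them stop working at degree about $\log n$. Bhowmick and Lovett~\cite{BL} found a reason for this. The methods also apply to nonclassical polynomials, and for these the supposedly hard functions become easy at logarithmic degree. This barrier consists of two theorems~\cite[Theorems 1.1 and 1.5]{BL}, each a lower bound paired with a construction. We give simpler proofs of both, using no outside results. The main simplification is in the second. We do not revisit the separate results of~\cite{BL} on the majority function, for which see also~\cite{BHS}.

\paragraph{Nonclassical polynomials.}
Let $p$ be a prime and $\T=\R/\Z$. Following Tao and Ziegler~\cite{TZ}, a map $\F_p^n\to\T$ is called a nonclassical polynomial of degree at most $d$ when all its differences of order $d+1$ vanish. Ordinary polynomials are the case where the values lie in $\frac1p\Z/\Z$. Below, $e(t)=\exp(2\pi i t)$, and $\wt(x)$ is the Hamming weight of a boolean vector $x$.

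\paragraph{Correlation with modular sums.}
Improving on~\cite{Bou,GRS}, Viola and Wigderson~\cite{VW} proved that degree $d$ polynomials over $\F_2$ have correlation $2^{-\Omega(n/4^d)}$ with the sum of the bits modulo a fixed odd number. The first theorem of~\cite{BL} extends this to nonclassical polynomials, and shows that these reach correlation $1-\eps$ at degree $O(\log(n/\eps))$. Both statements follow from one formula, which we state here for the modulus $3$.

\begin{thm}[Correlation with modular sums]\label{thm:intro:mod}
Over all nonclassical polynomials $f:\F_2^n\to\T$ of degree at most $d$,
$$
\max_f \left|\E_x\left[e\big(f(x)+\wt(x)/3\big)\right]\right|=\cos^n\left(\frac{\pi}{3\cdot 2^d}\right).
$$
\end{thm}

The proof in~\cite{BL} is short once three properties of the Gowers norms are quoted: monotonicity, invariance under polynomial phases, and multiplicativity. We need none of them. We square once and induct on the degree, a scheme due to Bourgain~\cite{Bou} and Green, Roy and Straubing~\cite{GRS}. For quadratics, the same squaring step is used by Ivanov, Pavlovic and Viola~\cite{IPV} and by Labib~\cite{Lab}. Our observation is that the resulting recursion is the half-angle formula, and that it loses nothing for nonclassical polynomials.

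For classical polynomials, the logarithmic barrier to correlation bounds was recently passed~\cite{CHL}, and Hosseini and Viola~\cite{HV} found the maximal correlation with modular sums up to a constant factor. Their answer is also a power of a cosine, with $2^d$ replaced by the least power of two exceeding $d$. That bound fails for nonclassical polynomials, so it does not imply Theorem~\ref{thm:intro:mod}.

\paragraph{Weak representation of OR.}
A family of polynomials weakly represents OR if the origin is its only common zero in $\{0,1\}^n$. For classical polynomials over $r\ge2$ fixed prime fields, degree $O(n^{1/r})$ suffices~\cite{BBR}, and Tardos and Barrington~\cite{TB} showed that degree $\Omega(\log^{1/(r-1)}n)$ is necessary. The second theorem of~\cite{BL} is the following.

\begin{thm}[Weak representation of OR, informal]\label{thm:intro:or}
Nonclassical polynomials $f_i:\F_{p_i}^n\to\T$, $i=1,\ldots,r$, which weakly represent OR have maximal degree $\Omega((\log_p n)^{1/r})$, where $p=\max p_i$. For each fixed prime, a single nonclassical polynomial of degree $O(\log n)$ suffices.
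\end{thm}

The closest earlier proof is that of~\cite{BL}, which adapts~\cite{TB}; the technique is developed further in~\cite{CT}. It removes one prime at a time, by finding disjoint nonempty sets of variables $S_1,\ldots,S_\ell$ such that one polynomial vanishes on all their unions. The sets are chosen greedily, in an inner induction. Each new set solves a system of equations that depends on the previous sets, and an interpolation lemma then passes from small unions to all unions. To solve the systems, the polynomials are made classical digit by digit, using the Tao--Ziegler classification, symmetric polynomials and Lucas' theorem.

We keep the removal of one prime at a time. The new point is that \emph{all the sets can be copies of one set}. Arrange the variables in a matrix and substitute $x_{st}=y_sz_t$. This gives a polynomial in $y$ whose coefficients are polynomials in $z$, and a single nonzero common root $z$ of the coefficients makes it vanish for every $y$. The inner induction and the interpolation lemma disappear, at no cost in the parameters. By working over the integers, we also avoid the classification and the conversion to classical polynomials.

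Equating coefficients and then applying a theorem of Chevalley type is an old device, familiar from the Tsen--Lang theorem~\cite{Lang}. To our knowledge, the rank one substitution has not been used for the present problem.

\subsection{Organisation}
Section~\ref{sec:prelim} derives two basic facts from the definition of a nonclassical polynomial. Section~\ref{sec:mod} proves Theorem~\ref{thm:intro:mod} for every modulus, and Section~\ref{sec:or} proves Theorem~\ref{thm:intro:or}. These last two sections are independent.

\section{Preliminaries}\label{sec:prelim}

For $a\in\F_p$ let $|a|\in\{0,\ldots,p-1\}$ be its integer representative, and for $x\in\F_p^n$ put $\wt(x)=\sum_i|x_i|$. The standard basis of $\F_p^n$ is $v_1,\ldots,v_n$. For $f:\F_p^n\to\T$ write $D_hf(x)=f(x+h)-f(x)$.

\begin{define}[Nonclassical polynomials]
We call $f:\F_p^n\to\T$ a polynomial of degree at most $d$ if every product of $d+1$ operators $D_h$, with arbitrary directions $h\in\F_p^n$, sends $f$ to zero.
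\end{define}

Sums, and restrictions obtained by fixing variables, clearly preserve this degree bound. The operators $D_h$ commute, and $1+D_h$ is translation by $h$. Expanding $(1+D_h)^p=1$ gives $D_h^p=-U_h\,pD_h$, where $U_h=\sum_{j=1}^{p-1}\frac1p\binom pj D_h^{j-1}$ is an integer polynomial in $D_h$ with constant term $1$. Applying this $k$ times,
\begin{equation}\label{eq:op}
D_h^{1+k(p-1)}=(-U_h)^k\,p^kD_h .
\end{equation}
The next two lemmas are known from~\cite{TZ}. Both can be read off from~\eqref{eq:op}.

\begin{lem}\label{lem:weight}
For $k\ge0$, the function $\wt(x)/p^k \pmod 1$ on $\F_p^n$ has degree at most $k(p-1)$.
\end{lem}

\begin{proof}
It is enough to consider $g(x)=|x_i|/p^k$. Let $D=D_{v_i}$. On functions of $x_i$ alone, $D_h$ acts as $(1+D)^{|h_i|}-1$, which is a multiple of $D$ in $\Z[D]$. So a product of $1+k(p-1)$ such operators is a multiple of $D^{1+k(p-1)}$. This kills $g$ by~\eqref{eq:op}, since $p^kg=0$.
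\end{proof}

\begin{lem}\label{lem:integer}
Let $f:\F_p^n\to\T$ have degree at most $d$ and $f(0)=0$. Put $k=\lceil d/(p-1)\rceil$. There is $P\in\Z[x_1,\ldots,x_n]$, of degree at most $d$ and without constant term, such that
$$
f(x)=P(x)/p^k \pmod 1\qquad\forall x\in\{0,1\}^n .
$$
\end{lem}

\begin{proof}
The left side of~\eqref{eq:op} kills $f$. On polynomials of degree at most $d$ the operator $D_h$ is nilpotent, so $U_h$ is invertible there. Hence $p^kD_hf=0$, and evaluating at $0$ gives $p^kf(h)=0$ for all $h$.

Translation by $x\in\{0,1\}^n$ is the operator $\prod_i(1+x_iD_{v_i})$. Expanding the product,
$$
f(x)=\sum_{|S|\le d}c_S\prod_{i\in S}x_i,\qquad c_S=\Big(\prod_{i\in S}D_{v_i}\Big)f(0).
$$
Here $c_\emptyset=0$, and every $c_S$ lies in $p^{-k}\Z/\Z$ because the values of $f$ do.
\end{proof}

\section{Correlation with modular sums}\label{sec:mod}

Let $\|t\|$ be the distance from $t\in\R$ to the nearest integer, and put
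$$
\beta_d(\theta)=\cos\left(\pi\|2^d\theta\|/2^d\right)\in[0,1].
$$
For $d\ge1$, the half-angle formula reads $\beta_d(\theta)^2=\frac12\big(1+\beta_{d-1}(2\theta)\big)$. The following bound contains~\cite[Theorem 3.1]{BL}.

\begin{thm}\label{thm:modupper}
If $f:\F_2^n\to\T$ has degree at most $d$ and $\theta\in\R$, then
\begin{equation}\label{eq:cor}
\left|\E_x\left[e\big(f(x)+\theta\,\wt(x)\big)\right]\right|\le\beta_d(\theta)^n .
\end{equation}
For $\theta=a/m$ with $m$ odd and $1\le a<m$, the right side is at most $\exp\left(-\frac{\pi^2}{2m^2}\cdot\frac{n}{4^d}\right)$.
\end{thm}

\begin{proof}
We induct on $d$, for all $n\ge0$ and all $\theta$, with the convention $0^0=1$. If $d=0$ then $f$ is constant, and the left side is $|(1+e(\theta))/2|^n=\beta_0(\theta)^n$.

Let $d\ge1$ and $F(x)=e(f(x)+\theta\,\wt(x))$. For $h\in\F_2^n$,
$$
F(x)\overline{F(x+h)}=e\big(-\theta\,\wt(h)\big)\cdot e\Big(-D_hf(x)+2\theta\sum_{i:h_i=1}|x_i|\Big).
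$$
Once the variables $x_i$ with $h_i=0$ are fixed, $-D_hf$ has degree at most $d-1$ in the other $\wt(h)$ variables. The induction hypothesis therefore gives
$$
\left|\E_x F(x)\right|^2=\E_h\E_x\left[F(x)\overline{F(x+h)}\right]\le\E_h\left[\beta_{d-1}(2\theta)^{\wt(h)}\right]=\left(\frac{1+\beta_{d-1}(2\theta)}{2}\right)^n=\beta_d(\theta)^{2n}.
$$
For the last assertion, use $\|2^da/m\|\ge1/m$ and $\cos t\le\exp(-t^2/2)$ on $[0,\pi/2]$.
\end{proof}

As in~\cite{BL}, the matching example is a multiple of $\wt(x)/2^d$. The next statement contains~\cite[Theorem 3.2]{BL}, and the case $\theta=1/3$ completes the proof of Theorem~\ref{thm:intro:mod}.

\begin{thm}\label{thm:modlower}
For every $\theta\in\R$ and $d\ge0$, equality holds in~\eqref{eq:cor} for some $f$ of degree at most $d$ with $f(0)=0$. If $d\ge\log_2(\pi n/\eps)$, the expectation for this $f$ is within $\eps$ of $1$.
\end{thm}

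\begin{proof}
Let $A$ be an integer nearest to $2^d\theta$, and put $\delta=\theta-A/2^d$. By Lemma~\ref{lem:weight}, $f(x)=-A\,\wt(x)/2^d$ has degree at most $d$. The expectation is $\E_x[e(\delta\,\wt(x))]$. Its absolute value is $\cos^n(\pi\delta)=\beta_d(\theta)^n$, and its distance from $1$ is at most $2\pi|\delta|n\le\pi n/2^d$.
\end{proof}

\section{Weak representation of OR}\label{sec:or}

\begin{define}
Polynomials $f_i:\F_{p_i}^n\to\T$, $i=1,\ldots,r$, weakly represent OR if their set of common zeros in $\{0,1\}^n$ is exactly $\{0^n\}$.
\end{define}

We begin with the construction, which is the one in~\cite[Lemma 5.2]{BL}.

\begin{lem}
For every prime $p$, OR is weakly represented by one polynomial $f:\F_p^n\to\T$ of degree at most $(p-1)\lceil\log_p(n+1)\rceil$.
\end{lem}

\begin{proof}
Take $f(x)=\wt(x)/p^k$ with $k=\lceil\log_p(n+1)\rceil$. A nonzero boolean $x$ has $0<\wt(x)<p^k$, and Lemma~\ref{lem:weight} bounds the degree.
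\end{proof}

The lower bound is~\cite[Theorem 5.3]{BL}, here with an explicit constant.

\begin{thm}\label{thm:or}
Let $p_1,\ldots,p_r\le p$ be primes. If polynomials $f_i:\F_{p_i}^n\to\T$ of degree at most $d$ weakly represent OR, then $d\ge\frac14(\log_pn)^{1/r}$.
\end{thm}

We use the boolean form of Chevalley's theorem modulo a prime power. The statement is well known, as is the use of binomial coefficients to test divisibility; see~\cite{Sch,Wil,CFS}.

\begin{clm}\label{clm:root}
Let $q$ be a power of a prime $p$, and let $C_1,\ldots,C_N\in\Z[z_1,\ldots,z_b]$ have degree at most $d$ and no constant term. If $b>(q-1)dN$, then some nonzero $z\in\{0,1\}^b$ satisfies $q\mid C_j(z)$ for all $j$.
\end{clm}

\begin{proof}
The rational polynomial $G(z)=\prod_j\binom{C_j(z)-1}{q-1}$ takes integer values on $\{0,1\}^b$. Its degree is less than $b$, so each of its monomials misses a variable, and hence
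$$
\sum_{z\in\{0,1\}^b}(-1)^{\wt(z)}G(z)=0 .
$$
Since $G(0)=\pm1$, there is a nonzero $z\in\{0,1\}^b$ with $p\nmid G(z)$. For each $c=C_j(z)$ the integer $\binom{c-1}{q-1}$ is then coprime to $q$, and the identity $c\binom{c-1}{q-1}=q\binom cq$ shows that $q\mid c$.
\end{proof}

The rank one substitution extends this to several moduli.

\begin{lem}\label{lem:rankone}
Let $d\ge1$ and $q\ge2$ be integers, and define $n_0=1$ and $n_r=dq\,n_{r-1}^{d+1}$. Let $q_1,\ldots,q_r\le q$ be prime powers, and let $P_1,\ldots,P_r\in\Z[x_1,\ldots,x_n]$ have degree at most $d$ and no constant term. If $n\ge n_r$, then some nonzero $x\in\{0,1\}^n$ satisfies $q_i\mid P_i(x)$ for all $i$.
\end{lem}

\begin{proof}
We induct on $r$; the case $r=0$ is trivial. Put $\ell=n_{r-1}$ and $b=dq\ell^d$, so that $n_r=\ell b$. Set any surplus variables to zero, and arrange the rest in an $\ell\times b$ matrix. Substitute $x=yz^{\top}$, that is, $x_{st}=y_sz_t$, with $y\in\{0,1\}^\ell$ and $z\in\{0,1\}^b$. Grouping the monomials of $P_r$ by the set $S$ of rows that they meet, we get
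$$
P_r(yz^{\top})=\sum_{\substack{S\subseteq\{1,\ldots,\ell\}\\ 1\le|S|\le d}}C_S(z)\prod_{s\in S}y_s ,
$$
where each $C_S$ is an integer polynomial of degree at most $d$ without constant term. There are at most $\ell^d$ sets $S$, as each is the set of entries of a $d$-tuple. Since $b>(q_r-1)d\ell^d$, Claim~\ref{clm:root} gives a nonzero $z$ with $q_r\mid C_S(z)$ for all $S$. Fix this $z$. Then $q_r\mid P_r(yz^{\top})$ for every $y\in\{0,1\}^\ell$.

For $i<r$, $P_i(yz^{\top})$ is an integer polynomial in the $n_{r-1}$ variables $y$, of degree at most $d$ and without constant term. By induction, some nonzero $y\in\{0,1\}^\ell$ has $q_i\mid P_i(yz^{\top})$ for all $i<r$. The matrix $x=yz^{\top}$ is boolean and nonzero, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:or}]
Constants do not represent OR, so $d\ge1$. By Lemma~\ref{lem:integer}, on boolean inputs $f_i=P_i/q_i$, with $P_i$ as in Lemma~\ref{lem:rankone} and prime powers $q_i\le q:=p^d$. The $f_i$ have no nonzero common boolean zero, so Lemma~\ref{lem:rankone} forces
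$$
n<n_r=(dq)^{((d+1)^r-1)/d}\le p^{2(d+1)^r}\le p^{(4d)^r},
$$
where we used $dq\le p^{2d}$ and $d+1\le2d$.
\end{proof}

The same proof recovers the classical bound of~\cite{TB}, up to the constant. There $q$ and $r\ge2$ are fixed. In the second step of the induction, where $\ell=n_1=dq$, bound the number of sets $S$ by $2^\ell$ instead of $\ell^d$. This allows $n_2=(dq)^22^{dq}$, hence $n_r=2^{O(d^{r-1})}$, and so $d=\Omega(\log^{1/(r-1)}n)$.

\end{document}
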